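\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[title]{appendix}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assump}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Fr}{\mathrm{F}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\title{The Extrapolated Equalizer: Blind Estimation of Heteroskedastic Noise under Signals of Extensive Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spectral methods for heteroskedastic data depend on the variance profile of the noise, which usually has to be learned from the same matrix that contains the signal. Existing blind procedures estimate row and column scaling factors by treating the signal as a negligible perturbation, so its rank must be a vanishing fraction of the dimension. We show that the entire variance profile can be learned from one matrix, and that the signal need not be negligible. An arbitrary profile can be estimated consistently in operator norm, uniformly over all signals with leverage scores at most $\kappa_0$, if and only if $\kappa_0<1/2$. The rank may thus be almost half the dimension. The singular values are unrestricted, and a positive fraction of them may be buried in the noise. Our estimator runs in polynomial time. It equalizes the diagonal of the data resolvent, inverts the Hadamard product of the resolvent with its transpose, and extrapolates the result to zero regularization. The error decays like a power of $\log n$ in general, and like a power of $n$ if the nonzero singular values of the signal are bounded away from zero. Under the same leverage condition, we obtain a normalization that enforces the Marchenko--Pastur law on the noise, a consistent estimator of the signal's singular value distribution, and denoisers that are tuned as well as if the signal were known.
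\end{abstract}

\section{Introduction}
To interpret the spectrum of a noisy data matrix, one has to know how much of it is produced by the noise. We study this problem when all that is available is a single matrix
\begin{equation}\label{eq:model}
Y=X+E\in\R^{m\times n}.
\end{equation}
Here $X$ is an unknown deterministic signal of rank $r$, and the entries of $E$ are independent and centered. Their variances $S_{ij}=\E[E_{ij}^2]$ form the \emph{variance profile} $S$, which is unknown and need not follow any pattern. The dimensions $m\le n$ are comparable, and we scale the data so that $S_{ij}=O(1/n)$. The operator norms of $E$ and $S$ are then bounded.

If all variances are equal and $r$ is small, the Marchenko--Pastur (MP) law locates the spectrum of the noise, and optimal shrinkage rules are explicit~\cite{GD}. With unequal variances, the MP law can be restored by rescaling rows and columns,
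\begin{equation}\label{eq:scaling}
\widetilde Y=(D\{x\})^{-1/2}\,Y\,(D\{y\})^{-1/2},
\end{equation}
where $D\{x\}$ is the diagonal matrix with diagonal $x$, and $x,y$ are the Sinkhorn scaling factors of $S$~\cite{Sinkhorn,LZK}. The difficulty is to find these factors from $Y$. Leeb~\cite{Leeb} did so for rank-one profiles and weak signals. Landa, Zhang and Kluger~\cite{LZK} did so when the variance of each entry is a quadratic function of its mean.

The Dyson Equalizer of Landa and Kluger~\cite{LK} needs neither a mean--variance relation nor a bound on the signal strength. It reads the factors off the diagonal of the resolvent of the data, and is consistent for profiles that have rank one or satisfy an incoherence condition. The recent iterative method BRINE~\cite{BRINE} extends this to arbitrary positive profiles. Other methods for unknown heteroskedastic noise estimate the signal subspace~\cite{ZCW} or the spike strengths~\cite{BCLQ} directly.

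Both \cite{LK} and \cite{BRINE} rest on one principle: the signal hardly changes the diagonal of the resolvent. Its effect is governed by the largest leverage score
\begin{equation}\label{eq:kappa}
\kappa(X)=\max\Big\{\max_{i\in[m]}\sum_{k=1}^rU_{ik}^2,\ \max_{j\in[n]}\sum_{k=1}^rV_{jk}^2\Big\},
\end{equation}
where $U\in\R^{m\times r}$ and $V\in\R^{n\times r}$ hold the singular vectors of $X$. The principle requires $\kappa(X)\to0$. Since $\kappa(X)\ge r/m$, it excludes signals of \emph{extensive rank}, for which $r$ is proportional to $m$. The guarantees in~\cite{LK} assume that $\kappa(X)$ decays polynomially and that $r\ll\sqrt n$. Its authors ask whether their delocalization assumption can be relaxed, and conjecture that some delocalization is necessary.

The restriction is not an artifact of the proofs. Suppose that $m=n$, that $S_{ij}=1/n$, that all leverage scores equal $\kappa$, and that the signal is strong. At regularization level $\eta$, the diagonal entries of the resolvent approach the positive root $g$ of $\eta+g=(1-\kappa)/g$; see~\eqref{eq:dyson} below. Pure noise of variance $\sigma^2/n$ would give $\eta+\sigma^2g=1/g$. Ignoring the signal therefore yields $\sigma^2=1+\kappa/g^2$ instead of $1$, however large the matrix is. If, in addition, many signal components lie inside the bulk of the noise, they cannot be located and removed beforehand.

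Signals of extensive rank are well understood when the noise is \emph{known}. Their spectrum can then be recovered by free deconvolution~\cite{RD,ATV}, and they can be denoised by rotationally invariant estimators~\cite{BABP}. Ying~\cite{Ying} proposed a numerical method for one unknown scalar noise level and a signal spectrum with few atoms. Unknown variances at high rank are the subject of classical factor analysis. Anderson and Rubin~\cite{AR} gave a condition under which a covariance matrix splits uniquely into a low-rank and a diagonal part. Saunderson et al.~\cite{SCPW} showed that a semidefinite program finds the splitting when all leverage scores are below $1/2$. These results assume that the variances change along one dimension only and that the covariance matrix is known exactly, which amounts to infinitely many columns. In~\eqref{eq:model} the sample covariance matrix is inconsistent, and there are as many unknown variances as observations.

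\subsection{Our results and contributions}
Our main result determines how large the leverage scores may be.
\begin{quote}
\emph{The variance profile $S$ can be estimated consistently in operator norm, uniformly over all signals with $\kappa(X)\le\kappa_0$, if and only if $\kappa_0<1/2$.}
\end{quote}
The two directions are Theorems~\ref{thm:main} and~\ref{thm:lower}. They answer the question of~\cite{LK} in terms of the parameter used there. The positive result needs no structure in $S$, no randomness in $X$, and no upper or lower bound on the singular values of $X$. Uniformly random singular subspaces have $\kappa(X)=r/m+o(1)$, so every rank up to $(1/2-\varepsilon)m$ is covered.

The estimator is given in Algorithm~\ref{alg:main}. To state it, let $N=m+n$. For $A\in\R^{m\times n}$ and $b\in\C^N$ with $\re b_i>0$ for all $i$, define
\begin{equation}\label{eq:def}
\begin{gathered}
K_A=\begin{bmatrix}0&A\\-A^T&0\end{bmatrix},\qquad G_A(b)=(D\{b\}+K_A)^{-1},\\
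g_A(b)=\diag G_A(b),\qquad J_A(b)=G_A(b)\circ G_A(b)^T,
\end{gathered}
\end{equation}
where $\circ$ is the entrywise product. For $b=\eta\one$, the vector $g_Y(b)$ is the statistic used in~\cite{LK}. We write $W^{(12)}$ for the upper right $m\times n$ block of an $N\times N$ matrix $W$.

\begin{algorithm}
\caption{The Extrapolated Equalizer}\label{alg:main}
\begin{algorithmic}[1]
\Statex \textbf{Input:} $Y\in\R^{m\times n}$, and parameters $T,\tau,\alpha,a,\rho,M$ chosen as in Theorem~\ref{thm:main}.
\State Let $t(\zeta)=(T+\tau)\big(\frac{1-\zeta}{1+\zeta}\big)^{\alpha}-\tau$. For $\ell\in[M]$, set $\zeta_\ell=ae^{2\pi\imath\ell/M}$ and $t_\ell=t(\zeta_\ell)$.
\State \label{step:path} \emph{Equalize.} For each $\ell$, solve $g_Y(\hat b_\ell)=t_\ell^{-1}\one$. To do so, follow the solution of $g_Y(b)=t^{-1}\one$ from $t=+\infty$, where $b/t=\one$, along the real axis to $T$, and then along the segment to $t_\ell$.
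\State \emph{Invert.} Compute $\hat H_\ell=J_Y(\hat b_\ell)^{-1}$.
\State \emph{Extrapolate.} Return
\[
\hat S=\re\sum_{\ell=1}^M\lambda_\ell\,\hat H_\ell^{(12)},\qquad \lambda_\ell=\frac1M\sum_{p=0}^{M-1}(\rho/\zeta_\ell)^p .
\]
If Step~\ref{step:path} fails, return $\hat S=0$.
\end{algorithmic}
\end{algorithm}

We derive the algorithm in Section~\ref{sec:method}. Each block $\hat H_\ell^{(12)}$ is close to $S+B(t_\ell)$, where the function $B$ depends only on the signal. At the values of $t$ that the data can reach, $B(t)$ may be as large as $S$. However, we prove that $B$ continues analytically all the way to $t=0$ and vanishes there, with bounds that depend on neither the dimension nor the size of $X$. Extrapolation therefore removes the signal. The key step is Lemma~\ref{lem:key}, which shows that an equalized resolvent has a well-conditioned matrix $J$ whenever $\kappa_0<1/2$.

Section~\ref{sec:apps} gives three applications. We estimate the scaling factors in~\eqref{eq:scaling} entrywise, and recover the MP law and its upper edge for the normalized noise (Theorem~\ref{thm:MP}). We estimate the singular value distribution of $X$ (Theorem~\ref{thm:spectrum}). Finally, we estimate the loss of a large family of denoisers simultaneously, so that the best one can be selected from the data (Theorem~\ref{thm:denoise}).

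Several ingredients come from earlier work. Using the diagonal of the resolvent to infer the noise is due to~\cite{LK}. Equalizing it is due to~\cite{BRINE}, where this is done by rescaling the data. We adjust an additive diagonal term instead, which is a different condition. The splitting $S+B(t)$ is the derivative of the additivity of Voiculescu's operator-valued $R$-transform~\cite{Voiculescu,Shlyakhtenko}. Inverting a Hadamard square to estimate variances goes back to linear regression~\cite{Rao}, where leverage below $1/2$ gives diagonal dominance~\cite{HHD}. Our lower bound is a limiting case of the two-instrument problem of Grubbs~\cite{Grubbs}. To our knowledge, the continuation to $t=0$ and its use for estimating an unknown profile are new.

\section{Method derivation and analysis}\label{sec:method}
\subsection{Preliminaries: the Dyson equation in the presence of a signal}
For a matrix, $\|\cdot\|_2$ is the operator norm, $\|\cdot\|_\infty$ is the largest absolute row sum, and $\|\cdot\|_{2,\infty}$ is the largest Euclidean norm of a row. Note that $\|W\|_{2,\infty}\le\|W\|_\infty$ and $\|W\|_2^2\le\|W\|_\infty\|W^T\|_\infty$. Division of vectors is entrywise. We use the moment condition of~\cite{LK}.

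\begin{assump}\label{as:noise}
There are global constants $\gamma>0$ and $\{\mu_q\}_{q\ge1}$ such that $\gamma n\le m\le n$ and $\E|\sqrt nE_{ij}|^q\le\mu_q$ for all $i,j,q$. The entries $E_{ij}$ are independent and have mean zero.
\end{assump}

The entries may have different distributions, which may depend on $X$, and some variances may vanish. We take $\mu_2\le\sqrt{\mu_4}$ without loss of generality. Throughout, $c,C>0$ depend only on the global constants in our assumptions, and never on $X$ or $S$. An event holds \emph{with high probability} if its probability is at least $1-C_pn^{-p}$ for every $p>0$. We write $\xi\prec x$ if, for every $\epsilon>0$, we have $|\xi|\le n^\epsilon x$ with high probability.

Because $K_A$ is real and skew-symmetric, the Hermitian part of $D\{b\}+K_A$ is $D\{\re b\}$. Hence
\begin{equation}\label{eq:basic}
\|G_A(b)\|_2\le\frac1{\min_i\re b_i},\qquad \re g_A(b)\ge0,\qquad \|J_A(b)\|_2\le\|J_A(b)\|_\infty\le\|G_A(b)\|_2^2 .
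\end{equation}
The matrix $J_A(b)$ is symmetric, and $-J_A(b)$ is the Jacobian of $b\mapsto g_A(b)$. Transposing $G_A(b)$ changes the sign of its off-diagonal blocks, so $|J_A(b)_{ik}|=|G_A(b)_{ik}|^2=|G_A(b)_{ki}|^2$.

Let $\cS=\left[\begin{smallmatrix}0&S\\S^T&0\end{smallmatrix}\right]$, so that $\|\cS\|_\infty\le\mu_2$, and let $\eta_0=1+\sqrt{2\mu_2}$. When the signal is not negligible, the Dyson equation reads
\begin{equation}\label{eq:dyson}
g=g_X(b+\cS g).
\end{equation}
Suppose that $\min_i\re b_i>\eta_0$. By~\eqref{eq:basic}, the right-hand side is a $1/2$-contraction of $\{g:\re g\ge0\}$ in $\|\cdot\|_\infty$. Its fixed point $g_*(b)$ is therefore unique and holomorphic in $b$. Differentiating~\eqref{eq:dyson} shows that the Jacobian of $g_*$ is $-J_*(b)$, where
\begin{equation}\label{eq:Jstar}
J_*(b)=\big(I+J_X(\omega)\cS\big)^{-1}J_X(\omega),\qquad\omega=b+\cS g_*(b).
\end{equation}

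\begin{lem}\label{lem:local}
Under Assumption~\ref{as:noise}, let $X$ be arbitrary, and let $b,v\in\C^N$ be deterministic with $\min_i\re b_i\ge\eta_0+1$ and $\|v\|_\infty\le1$. Then
\begin{gather*}
\|g_Y(b)-g_*(b)\|_\infty+\|(J_Y(b)-J_*(b))v\|_\infty+\|J_Y(b)-J_*(b)\|_{2,\infty}\prec n^{-1/2},\\
\|J_Y(b)-J_*(b)\|_2\prec n^{-1/6}.
\end{gather*}
\end{lem}

Approximations of this kind are standard under boundedness conditions on $X$; see~\cite{HLN,EKS}. We need uniformity over all $X$ and control of the Jacobian, so we give a proof in Appendix~\ref{app:local}.

\subsection{Method derivation}
If $J_X(\omega)$ is invertible, then~\eqref{eq:Jstar} separates the signal from the noise:
\begin{equation}\label{eq:additive}
J_*(b)^{-1}=J_X(\omega)^{-1}+\cS .
\end{equation}
The left-hand side can be estimated by Lemma~\ref{lem:local}. Since $K_X$ has a large kernel, $G_X(\omega)$ blows up as $\omega\to0$, and one may hope that $J_X(\omega)^{-1}\to0$. There are two obstacles. First, $\omega$ depends on the unknown $S$, and the noise keeps it away from zero. Second, $J_X(\omega)$ can be singular.

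To address the first obstacle, we prescribe $g$ rather than $b$. If $g_*(b)=t^{-1}\one$, then $\omega$ solves $g_X(\omega)=t^{-1}\one$, an equation in which $S$ does not appear. This equation still makes sense for small values of $t$ that the data cannot reach. The same choice also removes the second obstacle, under the following assumption.

\begin{assump}\label{as:lev}
There is a global constant $\kappa_0\in(0,1/2)$ such that $\kappa(X)\le\kappa_0$.
\end{assump}

We set $\beta=\kappa_0/(1-\kappa_0)\in(0,1)$ and $L=2/(1-\sqrt\beta)$.

\begin{lem}\label{lem:key}
Let $A\in\R^{m\times n}$ satisfy $\kappa(A)\le\kappa_0$, and let $w\in(0,\infty)^N$ satisfy $g_A(w)=\one$. Then $1-\beta\le w_i\le1$ for all $i$, the matrix $J_A(w)$ is invertible, and $\|J_A(w)^{-1}\|_\infty\le L$.
\end{lem}

The proof is in Appendix~\ref{app:key}. The usual diagonal dominance argument would need the regularized leverage scores $1-w_i$ to be below $1/2$, whereas here they can approach $1$ as $\kappa_0\to1/2$. We show that $J_A(w)$ is nevertheless diagonally dominant with respect to the weights $w_i-\sqrt\beta\,w_i^2$.

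Applying the lemma to $A=X/t$ lets us follow the solution for all $t>0$. We can continue past $t=0$ under an optional assumption, which only affects the rates.

\begin{assump}\label{as:gap}
There is a global constant $s_0>0$ such that all nonzero singular values of $X$ are at least $s_0$.
\end{assump}

The constant $s_0$ may be far below the noise level $\|E\|_2$.

\begin{prop}\label{prop:path}
Under Assumption~\ref{as:lev}, for each $t>0$ the equation $g_X(\omega)=t^{-1}\one$ has exactly one positive solution $\omega(t)$. Let $H(t)=J_X(\omega(t))^{-1}$ and $B(t)=H(t)^{(12)}$. There is $\alpha=\alpha(\kappa_0)\in(0,1/6]$ such that $\omega$ and $H$ extend holomorphically to the sector $|\arg t|<\pi\alpha$, where
\begin{equation}\label{eq:Bbound}
\|B(t)\|_\infty+\|B(t)^T\|_\infty\le C\kappa(X)|t|^2 .
\end{equation}
If Assumption~\ref{as:gap} also holds, there is $\tau=\tau(\kappa_0,s_0)\in(0,1]$ such that the same is true on the union of this sector and the disc $|t|<2\tau$.
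\end{prop}

The proof is in Appendix~\ref{app:path}. Together with~\eqref{eq:additive}, the proposition explains Algorithm~\ref{alg:main}. The data provide noisy values of $S+B(t)$ for $t$ near a large constant $T$, and $S$ is the limit of this function at $t=0$. The map $t(\zeta)$ sends the unit disc into the domain of $B$, with $t(0)=T$. The weights $\lambda_\ell$ interpolate the values at $\zeta_1,\dots,\zeta_M$ by a polynomial and evaluate it at a point $\rho$ where $t(\rho)$ is small or zero.

\subsection{Convergence analysis}
We now state the main result.

\begin{thm}\label{thm:main}
Suppose that Assumptions~\ref{as:noise} and~\ref{as:lev} hold. There are constants $T,\alpha,a,c_1$, depending only on $\kappa_0$ and $\mu_4$, for which Algorithm~\ref{alg:main} with $M=\lceil c_1\log n\rceil$ has the following guarantees. For deterministic $u\in[-1,1]^m$ and $v\in[-1,1]^n$, let
\[
\mathrm{err}=\|\hat S-S\|_2+\|(\hat S-S)v\|_\infty+\|(\hat S-S)^Tu\|_\infty .
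\]
\begin{enumerate}
\item[(a)] Take $\tau=0$ and $\rho=1-M^{-1/2}$. Then, with high probability,
\[
\mathrm{err}\le C\big(\kappa(X)(\log n)^{-\alpha}+n^{-1/8}\big).
\]
\item[(b)] If Assumption~\ref{as:gap} also holds, take $\tau$ from Proposition~\ref{prop:path} and let $\rho\in(0,1)$ solve $t(\rho)=0$. Then, with high probability, $\mathrm{err}\le Cn^{-c}$ for a constant $c\in(0,1/8]$.
\end{enumerate}
In both cases, with high probability, an output with these guarantees can be computed using $O\big(n^3(\log(2+\|Y\|_2)+\log^2n)\big)$ arithmetic operations.
\end{thm}

The proof is in Appendix~\ref{app:main}. Taking $u$ and $v$ to be all-ones vectors shows that the total noise variance of every row and every column is estimated consistently. The factor $\kappa(X)$ in (a) gives a polynomial rate in the regime $\kappa(X)\le n^{-c}$ of~\cite{LK}.

Individual entries of an unstructured $S$ cannot be estimated, even if $X=0$, since each is seen through one observation. For structured profiles, the operator norm bound does give entrywise accuracy on average. For example, if $S$ has rank $q$, then the best rank-$q$ approximation of $\hat S$ is within $2\sqrt{2q}\,\|\hat S-S\|_2$ of $S$ in Frobenius norm.

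\subsection{Sharpness of the threshold}
Theorem~\ref{thm:main} fails at $\kappa_0=1/2$, for every estimator.

\begin{thm}\label{thm:lower}
Let $\gamma n\le m\le n$. Let $\mathcal P_n$ consist of all models~\eqref{eq:model} with $\kappa(X)\le1/2$, Gaussian noise, and a rank-one profile satisfying $1/n\le S_{ij}\le3/n$. Then
\[
\liminf_{n\to\infty}\ \inf_{\check S}\ \sup_{\mathcal P_n}\ \Pr\big\{\|\check S(Y)-S\|_2\ge\sqrt\gamma/2\big\}\ge\frac12 ,
\]
where the infimum is over all estimators.
\end{thm}

The proof is in Appendix~\ref{app:lower}. If $m$ is even and $m\le n/2$, the signal used there has rank $m/2$ and all its row leverage scores are equal. So the failure occurs at half rank even for a signal that is spread perfectly evenly over the rows. We also show there that for $\kappa_0>1/2$, signals of bounded norm suffice.

\section{Application to signal detection and recovery}\label{sec:apps}
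Throughout this section, Assumptions~\ref{as:noise} and~\ref{as:lev} hold and $\hat S$ is as in Theorem~\ref{thm:main}. We write $\delta_n=(\log n)^{-\alpha}$ in case (a) and $\delta_n=n^{-c}$ in case (b).

\subsection{Noise stabilization}
Suppose that $S_{ij}\ge c_0/n$ for a global constant $c_0>0$. The Sinkhorn iteration starts from $z^0=\one_n$ and sets
\begin{equation}\label{eq:sinkhorn}
z^{\ell}=S\,\frac1{z^{\ell-1}}\quad(\ell\text{ odd}),\qquad z^{\ell}=\frac nm\,S^T\frac1{z^{\ell-1}}\quad(\ell\text{ even}).
\end{equation}
The odd and even iterates converge to vectors $x$ and $y$ for which $(nS_{ij}/(x_iy_j))$ has all row and column averages equal to one. We run the same iteration on $\hat S$ for $2\lceil c_2\log(1/\delta_n)\rceil$ steps, where $c_2$ is a small constant, and call the last two iterates $\hat x$ and $\hat y$.

\begin{thm}\label{thm:MP}
Suppose that $S_{ij}\ge c_0/n$ for all $i,j$. Then, with high probability,
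\[
\Big\|\frac{\hat x-x}{x}\Big\|_\infty+\Big\|\frac{\hat y-y}{y}\Big\|_\infty\le C\delta_n^{\,c}.
\]
Let $\hat E=(D\{\hat x\})^{-1/2}E(D\{\hat y\})^{-1/2}$. If $m/n\to\gamma_*$, then almost surely the empirical spectral distribution of $\hat E\hat E^T$ converges to the MP law with ratio $\gamma_*$ and unit variance, and its largest eigenvalue converges to $(1+\sqrt{\gamma_*})^2$.
\end{thm}

The proof is in Appendix~\ref{app:MP}. This carries the spectral guarantees of~\cite{LK,BRINE} over to signals of extensive rank.

\subsection{Signal spectrum and rank estimation}
At extensive rank, counting eigenvalues above the MP edge can miss a positive fraction of the components. We instead estimate the whole distribution $\nu_X=\frac1m\sum_{i=1}^m\delta_{s_i}$ of the singular values $s_i$ of $X$, zeros included.

For a probability measure $\nu$, let $\psi_\nu(\eta)=\int\eta/(\eta^2+s^2)\,d\nu(s)$. We estimate $\psi_{\nu_X}$ by solving~\eqref{eq:dyson} backwards, in the spirit of~\cite{ATV}. Let $\hat{\cS}$ be the symmetrization of $\hat S$. For each of $n$ equally spaced values $\eta\in[T,2T]$, let $\hat b(\eta)$ be the fixed point of
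\begin{equation}\label{eq:deconv}
b\mapsto\Pi\big(\eta\one-\hat{\cS}g_Y(b)\big),
\end{equation}
where $\Pi$ is the projection onto $[\eta/2,\eta]^N$. Let $\hat\psi(\eta)$ be the average of the first $m$ entries of $g_Y(\hat b(\eta))$. Finally, let $\hat\nu$ minimize $\max_\eta|\psi_\nu(\eta)-\hat\psi(\eta)|$ over probability measures on $\{0,1/n,2/n,\dots,n\}$. This is a linear program.

\begin{thm}\label{thm:spectrum}
For every fixed continuous function $\varphi:[0,\infty]\to\R$ and every fixed $\epsilon>0$, with high probability,
\[
\Big|\int\varphi\,d\hat\nu-\int\varphi\,d\nu_X\Big|\le\epsilon .
\]
In particular, under Assumption~\ref{as:gap}, the estimator $\hat r=m\int\min\{s/s_0,1\}\,d\hat\nu(s)$ satisfies $|\hat r-r|\le\epsilon m$ with high probability.
\end{thm}

The proof is in Appendix~\ref{app:spectrum}. The fraction $r/m$ is thus recovered even when no singular value of $Y$ separates from the bulk.

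\subsection{Signal recovery}
The denoisers of~\cite{Leeb,LK} rescale the data, modify its spectrum, and undo the scaling. We consider a broad family built from the same operations. Fix an integer $d$. A \emph{word} is a product
\[
W=D_0\,G_Y(b_1)\,D_1\cdots G_Y(b_\ell)\,D_\ell,\qquad1\le\ell\le d,
\]
where $b_s\in[1/d,d]^N$ and each $D_s$ is diagonal with entries in $[-1,1]$. Let $\mathcal F_d$ be the set of formal real combinations $\Theta=\sum_qc_qW_q$ of words with $\sum_q|c_q|\le d$. Each $\Theta$ defines a denoiser
\[
\overline X_\Theta=Y-\Theta^{(12)}.
\]

To see what this family contains, take any positive $x,y$, let $\widetilde Y$ be as in~\eqref{eq:scaling}, and set $b=\eta(x,y)$. Then
\[
-D\{x\}\,G_Y(b)^{(12)}D\{y\}=(D\{x\})^{1/2}\,\widetilde Y(\eta^2I+\widetilde Y^T\widetilde Y)^{-1}(D\{y\})^{1/2}.
\]
The functions $\sigma/(\eta^2+\sigma^2)$ span a dense subspace of the continuous functions $\phi$ that vanish at $0$ and $\infty$. So, for large $d$, the family approximates in operator norm any rule that rescales by bounded factors, applies a shrinker $\sigma\mapsto\sigma-\phi(\sigma)$, and unscales. It also contains combinations of such rules with different scalings.

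We estimate the loss by Stein's method~\cite{Stein}, which was applied to spectral denoisers with known homoskedastic noise in~\cite{CST}. For a word $W$, let $U_s=D_0G_Y(b_1)\cdots D_{s-1}G_Y(b_s)$ and $V_s=G_Y(b_s)D_s\cdots G_Y(b_\ell)D_\ell$. For $A\in\R^{m\times n}$, define
\[
\dv_A(W)=-\sum_{s=1}^\ell\sum_{i=1}^m\sum_{j=1}^nA_{ij}\,(U_s)_{ii}\,(V_s)_{m+j,m+j},
\]
and extend this linearly to $\mathcal F_d$. Our estimate of the loss is
\[
\hat{\mathcal L}(\Theta)=\sum_{i,j}\hat S_{ij}-2\dv_{\hat S}(\Theta)+\|\Theta^{(12)}\|_\Fr^2 .
\]

\begin{thm}\label{thm:denoise}
For every fixed $d$, with high probability,
\[
\sup_{\Theta\in\mathcal F_d}\Big|\hat{\mathcal L}(\Theta)-\|\overline X_\Theta-X\|_\Fr^2\Big|\le C_d\,n\delta_n .
\]
Consequently, if $\hat\Theta$ minimizes $\hat{\mathcal L}$ over a set $\mathcal F\subset\mathcal F_d$, which may depend on $Y$, then
\[
\frac1n\|\overline X_{\hat\Theta}-X\|_\Fr^2\le\inf_{\Theta\in\mathcal F}\frac1n\|\overline X_\Theta-X\|_\Fr^2+2C_d\,\delta_n .
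\]
\end{thm}

The proof is in Appendix~\ref{app:denoise}. At extensive rank the loss is typically of order $n$. On this scale, an oracle that tunes the scalings and the shrinkers using both $X$ and $S$ has no asymptotic advantage. For a finite list of words, minimizing $\hat{\mathcal L}$ over the coefficients is a convex quadratic program.

\section{Summary and discussion}
A single matrix determines its noise variance profile, up to a vanishing error in operator norm, as long as the leverage scores of the signal stay below $1/2$ by a fixed margin. The constant $1/2$ cannot be improved. The signal is not required to be small in any sense. It is distinguished from the noise only by its kernel, which forces its contribution to~\eqref{eq:additive} to vanish at zero regularization.

The work has several limitations. We do not claim that the rates in Theorem~\ref{thm:main} are optimal. The general rate is logarithmic, as is common in nonparametric deconvolution, and our exponents deteriorate as $\kappa_0\to1/2$. The parameters of Algorithm~\ref{alg:main} require upper bounds on the leverage and the noise level, and part (b) also requires $s_0$. The results are asymptotic, and we have not tested the algorithm numerically.

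Two further questions seem natural. One is whether the leverage condition can be replaced by a condition that is invariant under diagonal scaling, such as a quantitative form of the condition of Anderson and Rubin~\cite{AR}. The other is whether Lemma~\ref{lem:key} extends from diagonal to block-diagonal matrices, which would allow noise with unknown local correlations.

\begin{appendices}

\section{Auxiliary results}
\subsection{Perturbation of zeros}
Let $\mathcal B(w,R)$ be the open ball of radius $R$ about $w$ in $(\C^N,\|\cdot\|_\infty)$, and let $\overline{\mathcal B}(w,R)$ be its closure.

\begin{lem}\label{lem:zero}
Let $f:\mathcal B(w_0,R)\to\C^N$ be holomorphic, with $\|f\|_\infty\le M_0$, $f(w_0)=0$ and $\|f'(w_0)^{-1}\|_\infty\le L$. Set
\[
r_0=\min\Big\{\frac R2,\frac{R^2}{64LM_0}\Big\},\qquad\varepsilon_0=\frac{r_0}{16L}.
\]
Let $\tilde f$ be holomorphic on the same ball, with $\|\tilde f-f\|_\infty\le\varepsilon_0$. Then $\tilde f$ has exactly one zero $\tilde w$ in $\overline{\mathcal B}(w_0,r_0)$, and $\|\tilde w-w_0\|_\infty\le r_0/8$. For all $w\in\overline{\mathcal B}(w_0,r_0)$,
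\[
\|\tilde f'(w)^{-1}\|_\infty\le2L,\qquad\|w-\tilde w\|_\infty\le2L\|\tilde f(w)\|_\infty .
\]
If $\tilde f$ depends holomorphically on a parameter, so does $\tilde w$. If $w_0$ is real and $f,\tilde f$ are real on real vectors, then $\tilde w$ is real.
\end{lem}

\begin{proof}
On $\overline{\mathcal B}(w_0,R/2)$, Cauchy's estimates give $\|\tilde f'-f'\|_\infty\le2\varepsilon_0/R$ and $\|f'(w)-f'(w_0)\|_\infty\le16M_0R^{-2}\|w-w_0\|_\infty$. Hence $\Psi(w)=w-f'(w_0)^{-1}\tilde f(w)$ satisfies $\|\Psi'\|_\infty\le1/2$ on $\overline{\mathcal B}(w_0,r_0)$. It moves $w_0$ by at most $r_0/16$, so it is a contraction of this ball. Its fixed point $\tilde w$ satisfies $\|w-\tilde w\|_\infty\le2\|w-\Psi(w)\|_\infty$, and $\tilde f'=f'(w_0)(I-\Psi')$. This gives the stated bounds. The last two claims hold because the iterates of $\Psi$ started at $w_0$ converge to $\tilde w$ at a uniform rate.
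\end{proof}

\subsection{Truncation and concentration}\label{app:conc}
Fix a small $\epsilon>0$ and let $h=n^{\epsilon-1/2}$. Replace each $E_{ij}$ by the centered version of $E_{ij}1\{|E_{ij}|\le h/2\}$. By Assumption~\ref{as:noise}, with high probability this changes $E$ by at most $n^{-10}$ in Frobenius norm. It changes each variance by $O(n^{-10})$, and the moment bounds persist with $2^q\mu_q$ in place of $\mu_q$. By~\eqref{eq:basic}, these changes are negligible in the norm bound below, in Lemma~\ref{lem:local}, and in~\eqref{eq:steinclaim}. When proving these three statements, we therefore assume that $|E_{ij}|\le h$.

We use two standard facts. The first is~\cite[Theorem 6.7]{BLM}. Let $Z$ be a real function of independent variables, and let $Z_e$ be its infimum over the $e$th variable. If $\sum_e(Z-Z_e)^2\le\sigma^2$ always, then
\begin{equation}\label{eq:BLM}
\Pr\{Z>\E Z+u\}\le e^{-u^2/(2\sigma^2)}.
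\end{equation}
The second follows from Taylor's theorem. If $\xi\in[-h,h]$ has mean zero and $f$ is smooth, then
\begin{equation}\label{eq:stein}
\big|\E[\xi f(\xi)]-\E[\xi^2]\,\E[f'(\xi)]\big|\le2\,\E|\xi|^3\sup_{[-h,h]}|f''| .
\end{equation}

Lata{\l}a's inequality~\cite{Latala} bounds $\E\|E\|_2$ by a universal constant times $\|\cS\|_\infty^{1/2}+(\sum_{i,j}\E E_{ij}^4)^{1/4}$. For $Z=\|E\|_2$, testing against the leading singular vectors shows that~\eqref{eq:BLM} applies with $\sigma=2h$. Hence there is $C_E=C_E(\mu_4)$ such that
\begin{equation}\label{eq:normE}
\|E\|_2\le C_E\quad\text{with high probability.}
\end{equation}

\begin{lem}\label{lem:conc}
Suppose that $|E_{ij}|\le h$. Let $W=A_0G_1A_1\cdots G_\ell A_\ell$ with $\ell\le d$ and $G_s=G_{X_s+E}(b_s)$. Here $A_s,X_s,b_s$ are deterministic, $\|A_s\|_2\le1$, and $\min_i\re(b_s)_i\ge1/d$. Then, for all $i,k$ and $u>0$,
\[
\Pr\{|W_{ik}-\E W_{ik}|>u\}\le4e^{-c_du^2n^{1-4\epsilon}},\qquad\Pr\{|\Tr W-\E\Tr W|>u\}\le4e^{-c_du^2n^{-4\epsilon}}.
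\]
\end{lem}

\begin{proof}
Let $U_s=A_0G_1\cdots A_{s-1}G_s$ and $V_s=G_sA_s\cdots G_\ell A_\ell$. Changing one entry of $E$ within $[-h,h]$ adds to $K_E$ a matrix $\Delta$ with $\|\Delta\|_2\le2h$, supported on two positions $(p,q)$ and $(q,p)$. Mark the changed matrices by primes. The resolvent identity gives
\[
W'-W=-\sum_sU_s\Delta V_s',\qquad\|V_s'-V_s\|_2\le Ch.
\]
Therefore
\begin{align*}
|W'_{ik}-W_{ik}|&\le Ch\sum_s\Big(|(U_s)_{ip}|\big(|(V_s)_{qk}|+h\big)+|(U_s)_{iq}|\big(|(V_s)_{pk}|+h\big)\Big),\\
|\Tr W'-\Tr W|&\le Ch\sum_s\big(|(V_sU_s)_{pq}|+|(V_sU_s)_{qp}|\big)+Ch^2 .
\end{align*}
The right-hand sides do not depend on the new value of the entry. Their squares, summed over $(p,q)$, are at most $C(h^2+nh^4)\le Cn^{4\epsilon-1}$ and $C(nh^2+n^2h^4)\le Cn^{4\epsilon}$, respectively. Apply~\eqref{eq:BLM} to the real and imaginary parts, with both signs.
\end{proof}

\section{Proof of Lemma~\ref{lem:local}}\label{app:local}
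We truncate as in Appendix~\ref{app:conc}. Write $G=G_Y(b)$, $g=g_Y(b)$, $J=J_Y(b)$ and $\bar g=\E g$.

\paragraph{The expectation.}
Let $\min_i\re b_i>\eta_0$, so that $\|G\|_2\le1$. We have
\[
(D\{b\}+K_X)\,\E G+\E[K_EG]=I,\qquad (K_EG)_{ik}=\sum_p(K_E)_{ip}G_{pk}.
\]
We apply~\eqref{eq:stein} to $\xi=(K_E)_{ip}$, conditionally on the other entries. The first derivative of $G_{pk}$ in $\xi$ is $G_{pp}G_{ik}-G_{pi}G_{pk}$. The second derivative is at most $C(|G_{ik}|+|G_{pk}|)$ in modulus. By the resolvent identity, $|G_{ik}|+|G_{pk}|$ changes by at most a constant factor as $\xi$ ranges over $[-h,h]$. Using $\sum_p|G_{pk}|\le\sqrt N$ and $\sum_p\cS_{ip}|G_{pi}G_{pk}|\le C/n$, we obtain
\[
\big|\E(K_EG)_{ik}-\E[(\cS g)_iG_{ik}]\big|\le Cn^{-1/2}\,\E|G_{ik}|+Cn^{-1}.
\]
By Lemma~\ref{lem:conc}, $\E|g_p-\bar g_p|^2\le Cn^{4\epsilon-1}$ for each $p$. The Cauchy--Schwarz inequality then gives
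\[
(D\{b+\cS\bar g\}+K_X)\,\E G=I+\Xi,\qquad|\Xi_{ik}|\le Cn^{2\epsilon-1/2}(\E|G_{ik}|^2)^{1/2}+Cn^{-1}.
\]
Each column of $\Xi$ has Euclidean norm at most $Cn^{2\epsilon-1/2}$. Since $\re\bar g\ge0$, we may multiply by $G_X(b+\cS\bar g)$, which has norm at most one. The diagonal of the result shows that $\|\bar g-g_X(b+\cS\bar g)\|_\infty\le Cn^{2\epsilon-1/2}$. As~\eqref{eq:dyson} is a $1/2$-contraction,
\begin{equation}\label{eq:mean}
\|\bar g(b)-g_*(b)\|_\infty\le Cn^{2\epsilon-1/2}.
\end{equation}
This bound is uniform on $\{\min_i\re b_i>\eta_0\}$, and both functions are holomorphic there. For $\min_i\re b_i\ge\eta_0+1$, Cauchy's estimate therefore gives
\begin{equation}\label{eq:meanJ}
\|\E J-J_*(b)\|_\infty\le Cn^{2\epsilon-1/2}.
\end{equation}
The matrix $\E J-J_*(b)$ is symmetric, so the same bound holds in $\|\cdot\|_2$, as well as in $\|\cdot\|_{2,\infty}$.

\paragraph{The fluctuations.}
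Let $Z=J-\E J$. Since $(Jv)_i=(GD\{v\}G)_{ii}$, Lemma~\ref{lem:conc} shows that, with high probability,
\[
\max_{i,k}|G_{ik}-\E G_{ik}|\le n^{3\epsilon-1/2},\qquad\|Zv\|_\infty\le n^{3\epsilon-1/2}.
\]
The rows of $J-\E G\circ\E G^T$ then have Euclidean norm at most $2n^{3\epsilon-1/2}$. The entries of $\E J-\E G\circ\E G^T$ are covariances, of size at most $Cn^{4\epsilon-1}$. Thus $\|Z\|_{2,\infty}\le Cn^{4\epsilon-1/2}$.

For the operator norm, note that $z_1^TJz_2=\Tr(D\{z_1\}GD\{z_2\}G)$. We apply Lemma~\ref{lem:conc} with a union bound over the $4^N$ pairs of sign vectors. With high probability, $|z_1^TZz_2|\le n^{1/2+3\epsilon}$ for all such pairs. By bilinearity,
\[
|z_1^TZz_2|\le4n^{1/2+3\epsilon}\|z_1\|_\infty\|z_2\|_\infty\quad\text{for all }z_1,z_2\in\C^N .
\]
A Euclidean unit vector is the sum of a vector with entries of modulus at most $n^{-1/3}$ and a vector with $\ell_1$ norm at most $n^{1/3}$. Since $Z$ is symmetric,
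\[
\|Z\|_2\le4n^{1/2+3\epsilon}n^{-2/3}+2n^{1/3}\|Z\|_{2,\infty}\le Cn^{4\epsilon-1/6}.
\]
Together with~\eqref{eq:mean} and~\eqref{eq:meanJ}, these bounds prove the lemma, because $\epsilon$ is arbitrary. \qed

\section{Proof of Lemma~\ref{lem:key}}\label{app:key}
Write $G=G_A(w)$ and $J=J_A(w)$. Since $G^{-1}+G^{-T}=2D\{w\}$, we have $G+G^T=2G^TD\{w\}G$. As $G_{ii}=1$, the $i$th diagonal entry of this identity reads
\begin{equation}\label{eq:ward}
\sum_{k\ne i}w_kG_{ki}^2=1-w_i .
\end{equation}
In particular, $w_i\le1$ for all $i$.

Let $Q$ be the orthogonal projection onto the range of $K_A$. Its diagonal entries are the leverage scores of $A$. The vector $v=K_AGe_i=e_i-D\{w\}Ge_i$ lies in this range, so $v_i^2=\langle Qe_i,v\rangle^2\le\kappa_0\|v\|_2^2$. Equivalently, $v_i^2\le\beta\sum_{k\ne i}v_k^2$, that is,
\begin{equation}\label{eq:lev}
(1-w_i)^2\le\beta\sum_{k\ne i}w_k^2G_{ki}^2 .
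\end{equation}
By~\eqref{eq:ward} and $w_k\le1$, the right-hand side is at most $\beta(1-w_i)$. Hence $w_i\ge1-\beta$.

Let $\theta=\sqrt\beta$ and $p_k=w_k-\theta w_k^2\in(0,1]$. Combining~\eqref{eq:ward} and~\eqref{eq:lev},
\[
\sum_{k\ne i}|J_{ik}|\,p_k=\sum_{k\ne i}G_{ki}^2\,p_k\le(1-w_i)-\theta^{-1}(1-w_i)^2 .
\]
Using $2w_i-1=w_i^2-(1-w_i)^2$, we deduce that
\[
p_i-\sum_{k\ne i}|J_{ik}|\,p_k\ \ge\ (1-\theta)w_i^2+(\theta^{-1}-1)(1-w_i)^2\ \ge\ \frac{1-\theta}2=\frac1L .
\]
Given $z\in\C^N$, choose $i$ to maximize $|z_i|/p_i$. Since $J_{ii}=1$ and all $p_k\le1$,
\[
|(Jz)_i|\ge\frac{|z_i|}{p_i}\Big(p_i-\sum_{k\ne i}|J_{ik}|\,p_k\Big)\ge\frac{\|z\|_\infty}L .
\]
Thus $J$ is invertible and $\|J^{-1}\|_\infty\le L$. \qed

\section{Proof of Proposition~\ref{prop:path}}\label{app:path}
We work with $w=\omega/t$, and define
\[
\Gamma_A(t,w)=(D\{w\}+t^{-1}K_A)^{-1},\qquad f_{A,t}(w)=\diag\Gamma_A(t,w)-\one .
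\]
Then $\Gamma_A(t,w)=tG_A(tw)$ whenever $\re(tw)>0$, and $f_{A,t}'=-\Gamma_A\circ\Gamma_A^T$. The equation to be solved is $f_{X,t}(w)=0$.

\paragraph{The positive axis.}
For $u\ge0$, consider the positive solutions of $g_{uX}(w)=\one$. By Lemma~\ref{lem:key}, they lie in the compact set $[1-\beta,1]^N$ and have an invertible Jacobian. By the implicit function theorem and compactness, their number is finite and locally constant in $u$. For $u=0$ the only solution is $\one$. Taking $u=1/t$, we get a unique positive solution $w(t)$ for each $t>0$, and $w(t)\to\one$ as $t\to\infty$.

\paragraph{The sector.}
Let $R=(1-\beta)/2$ and $M_0=1+1/R$, and let $r_0,\varepsilon_0$ be as in Lemma~\ref{lem:zero}. Fix $t_0>0$. On $\mathcal B(w(t_0),R)$ we have $\re w_i\ge R$, $|w_i|\le2$ and $\|\Gamma_X(t_0,w)\|_2\le1/R$. So $f_{X,t_0}$ satisfies the hypotheses of Lemma~\ref{lem:zero}. For any $A\in\R^{m\times n}$,
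\[
D\{w\}+\frac{K_{X+A}}t=\frac{t_0}t\Big[\Gamma_X(t_0,w)^{-1}+\Big(\frac t{t_0}-1\Big)D\{w\}+\frac{K_A}{t_0}\Big].
\]
By a Neumann series, there is $\varepsilon_1=\varepsilon_1(\kappa_0)\in(0,R/4]$ such that, on this ball,
\begin{equation}\label{eq:perturb}
\|\Gamma_{X+A}(t,w)-\Gamma_X(t_0,w)\|_2\le\varepsilon_0\quad\text{whenever }|t-t_0|\le\varepsilon_1t_0\text{ and }\|A\|_2\le\varepsilon_1t_0 .
\end{equation}
For such $t$ and $w$ we also have $\re(tw_i)\ge Rt_0/2$.

Take $A=0$. Lemma~\ref{lem:zero} provides a zero of $f_{X,t}$ that is holomorphic on the disc $|t-t_0|<\varepsilon_1t_0$. For real $t$ this zero is real and positive, so it equals $w(t)$. If two such discs meet, their intersection is convex and contains a real interval, so the two extensions agree there. The discs cover the sector $|\arg t|<\pi\alpha$ with $\alpha=\pi^{-1}\arcsin\varepsilon_1\le1/6$.

\paragraph{The disc.}
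Suppose that Assumption~\ref{as:gap} holds. Split $\C^N$ into the kernel and the range of $K_X$. The restriction $K_1$ of $K_X$ to its range satisfies $\|K_1^{-1}\|_2\le1/s_0$. If $\re w_i\ge R$ and $|w_i|\le2$, the compression of $D\{w\}$ to the kernel has an inverse of norm at most $1/R$. Block inversion gives
\[
\Gamma_X(t,w)=A_0(w)+t\,A_1(w)\big(K_1+tA_2(w)\big)^{-1}A_3(w),
\]
where the $A_s(w)$ are holomorphic, independent of $t$, and bounded in norm in terms of $R$. Let $\tau=\min\{1,cs_0\}$, with $c=c(\kappa_0)$ small. Then the right-hand side is holomorphic for $|t|<2\tau$, including $t=0$, and is within $\varepsilon_0$ of $\Gamma_X(\tau,w)$. Lemma~\ref{lem:zero} with $f=f_{X,\tau}$ extends $w(t)$ to this disc. The extension agrees with $w(t)$ on $(0,2\tau)$, and hence on the intersection of the disc with the sector.

\paragraph{The bound.}
Let $t\ne0$ lie in the domain, and write $\Gamma=\Gamma_X(t,w(t))$ and $J=\Gamma\circ\Gamma^T$. The extensions are $\omega(t)=tw(t)$ and $H(t)=t^2J^{-1}$. By construction, $\|\Gamma\|_2\le C$ and $\|J^{-1}\|_\infty\le2L$.

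Let $Q$ project onto the range of $K_X$. The matrix $I-D\{w(t)\}\Gamma=t^{-1}K_X\Gamma$ has bounded norm and is unchanged by left multiplication by $Q$. So its $i$th row has Euclidean norm at most $C\|Qe_i\|_2\le C\sqrt{\kappa(X)}$. Since $|w_i(t)|\ge R$, this gives
\[
\sum_{k\ne i}|J_{ik}|=\sum_{k\ne i}|\Gamma_{ik}|^2\le C\kappa(X).
\]
As $J_{ii}=1$, we conclude that $\|J^{-1}-I\|_\infty\le2L\|J-I\|_\infty\le C\kappa(X)$. The off-diagonal blocks of the symmetric matrix $t^2(J^{-1}-I)$ are $B(t)$ and $B(t)^T$, which proves~\eqref{eq:Bbound}. The case $t=0$ follows by continuity. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
We keep the notation of Appendix~\ref{app:path}, including $\alpha$. Set
\[
T=\max\big\{C_E/\varepsilon_1,\ \sqrt{8\mu_2/r_0},\ 2(\eta_0+1)/R\big\}.
\]
Choose $a\in(0,1/2)$ so that $|t(\zeta)-T|\le\varepsilon_1T/2$ for all $|\zeta|\le a$ and $\tau\in[0,1]$. Let $c_1=1/(30\log(1/a))$. Then
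\begin{equation}\label{eq:weights}
\sum_\ell\lambda_\ell=1,\qquad\sum_\ell|\lambda_\ell|\le Ma^{-M}\le Cn^{1/30}\log n .
\end{equation}
We assume that $n$ is large, so that $\rho\ge a$ in both cases. We work on the event~\eqref{eq:normE}.

\paragraph{Step 1: the branch followed by the algorithm.}
Let $t_0\ge T$ and $|t-t_0|<\varepsilon_1t_0$. By~\eqref{eq:perturb} with $A=E$ and Lemma~\ref{lem:zero}, the function $f_{Y,t}$ has a unique zero in $\overline{\mathcal B}(w(t_0),r_0)$. This zero is holomorphic in $t$ and within $r_0/8$ of $w(t_0)$. The vector $w(t)$ is also within $r_0/8$ of $w(t_0)$. Hence, for real $t\ge T$, the zero is the unique one in $\overline{\mathcal B}(w(t),r_0)$ and does not depend on $t_0$.

We obtain an analytic branch $\hat w(t)$ on $[T,\infty)$ and on the disc $|t-T|<\varepsilon_1T$. Along it, the inverse of the Jacobian has norm at most $2L$. As $t\to\infty$, we have $\|\hat w(t)-w(t)\|_\infty\le2L\|f_{Y,t}(w(t))\|_\infty\le C/t$, so $\hat w(t)\to\one$. Therefore Step~\ref{step:path} of the algorithm is well defined, $\hat b_\ell=t_\ell\hat w(t_\ell)$, and $\|\hat H_\ell\|_\infty\le2L|t_\ell|^2\le C$.

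\paragraph{Step 2: the error at one node.}
Fix $t=t_\ell$ and define the deterministic vector $b=\omega(t)-t^{-1}\cS\one$. Since $\|t^{-2}\cS\one\|_\infty\le4\mu_2/T^2\le r_0/2$, we have $b/t\in\overline{\mathcal B}(w(T),r_0)$. Hence $\re b_i\ge RT/2\ge\eta_0+1$. The vector $t^{-1}\one$ has positive real part and solves~\eqref{eq:dyson}. So $g_*(b)=t^{-1}\one$, and~\eqref{eq:Jstar} gives $J_*(b)^{-1}=H(t)+\cS$.

By Lemma~\ref{lem:local}, $\|f_{Y,t}(b/t)\|_\infty=\|tg_Y(b)-\one\|_\infty\prec n^{-1/2}$. Lemma~\ref{lem:zero} then gives $\|\hat b_\ell-b\|_\infty\prec n^{-1/2}$. By the resolvent identity and the Cauchy--Schwarz inequality, $\|J_Y(\hat b_\ell)-J_Y(b)\|_\infty\prec n^{-1/2}$. Thus the bounds on $J_Y(b)-J_*(b)$ in Lemma~\ref{lem:local} also hold for $J_Y(\hat b_\ell)-J_*(b)$. Now write
\[
Z_\ell:=\hat H_\ell-H(t)-\cS=-\hat H_\ell\,\big(J_Y(\hat b_\ell)-J_*(b)\big)\,\big(H(t)+\cS\big).
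\]
The outer factors are symmetric and bounded in $\|\cdot\|_\infty$, hence also in $\|\cdot\|_2$. The right factor is deterministic. Consequently, for each deterministic $v$ with $\|v\|_\infty\le1$,
\begin{equation}\label{eq:Zl}
\|Z_\ell\|_2\prec n^{-1/6},\qquad\|Z_\ell\|_{2,\infty}+\|Z_\ell v\|_\infty\prec n^{-1/2}.
\end{equation}

Since the weights sum to one, we can write
\begin{equation}\label{eq:decomp}
\hat S=S+\bar B+Z,\qquad\bar B=\re\sum_\ell\lambda_\ell B(t_\ell),\qquad Z=\re\sum_\ell\lambda_\ell Z_\ell^{(12)},
\end{equation}
where $\bar B$ is deterministic. By~\eqref{eq:weights} and~\eqref{eq:Zl}, for each deterministic $v$, with high probability,
\begin{equation}\label{eq:Z}
\|Z\|_2\le n^{-1/8},\qquad\|Z\|_{2,\infty}\le n^{-0.45},\qquad\|Zv\|_\infty\le n^{-0.45}\|v\|_\infty .
\end{equation}
The same bounds hold for $Z^T$, because each $Z_\ell$ is symmetric.

\paragraph{Step 3: extrapolation.}
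For $|\zeta|<1$, the point $t=t(\zeta)$ satisfies $|\arg(t+\tau)|<\pi\alpha/2$. We claim that it lies in the domain of $B$. This is clear if $\tau=0$ or $|t|<2\tau$. Otherwise,
\[
|\im t|\le\tfrac32|t|\sin(\pi\alpha/2)<|t|\sin(\pi\alpha)\le|t|/2,\qquad\re t>-\tau\ge-|t|/2,
\]
and these inequalities force $|\arg t|<\pi\alpha$.

So $\Phi(\zeta)=B(t(\zeta))=\sum_{p\ge0}\Phi_p\zeta^p$ is holomorphic on the unit disc. Let $\|A\|_+=\|A\|_\infty+\|A^T\|_\infty$. By~\eqref{eq:Bbound} and $2\alpha\le1/2$, we have $\|\Phi(\zeta)\|_+\le C\kappa(X)|1+\zeta|^{-1/2}$. The averages of the right-hand side over circles about the origin are bounded. Cauchy's formula, with the radius tending to one, gives $\|\Phi_p\|_+\le C\kappa(X)$ for all $p$.

Let $p'$ be the remainder of $p$ modulo $M$. Then $\sum_\ell\lambda_\ell\zeta_\ell^p=\rho^{p'}a^{p-p'}$. This equals $\rho^p$ for $p<M$, and lies in $[0,\rho^p]$ for $p\ge M$. Hence
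\begin{equation}\label{eq:bias}
\|\bar B\|_+\le\|\Phi(\rho)\|_++C\kappa(X)\frac{\rho^M}{1-\rho}\le C\kappa(X)\Big(|t(\rho)|^2+\frac{\rho^M}{1-\rho}\Big).
\end{equation}
In case (a), $|t(\rho)|^2\le T^2M^{-\alpha}$ and $\rho^M/(1-\rho)\le\sqrt Me^{-\sqrt M}$, so $\|\bar B\|_+\le C\kappa(X)(\log n)^{-\alpha}$. In case (b), $t(\rho)=0$ and $\rho<1$ is a constant, so $\|\bar B\|_+\le Cn^{-c}$. Since $\|\bar B\|_2\le\|\bar B\|_+$, the error bounds follow from~\eqref{eq:decomp} and~\eqref{eq:Z}.

\paragraph{Step 4: computation.}
On the balls of Step 1, the inverse of $f'_{Y,t}$ is bounded, and so is $f''_{Y,t}$ by Cauchy's estimate. Newton's method therefore converges quadratically to $\hat w(t)$ from any point within a constant distance of it. Cauchy's estimate also gives $\|\hat w'(t)\|_\infty\le C/|t|$ along the path.

We start from $w=\one$ at $t=C(T+\|Y\|_2)$. This is a valid starting point, since $\|\hat w(t)-\one\|_\infty\le C\|Y\|_2/t$ by the equation $f_{Y,t}(\hat w(t))=0$. We then move along the path in steps of length $c|t|$, with $O(1)$ Newton iterations per step. At each node, $O(\log\log n)$ further iterations give accuracy $n^{-1}$, which suffices in Step 2. Each iteration costs $O(n^3)$ operations, and the stated bound follows. \qed

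\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}
Let $p=\lfloor\min\{m/2,n/4\}\rfloor$, so that $p\ge m/8$ for large $n$. Draw independent vectors $\xi_1,\dots,\xi_p\sim\mathcal N(0,I_n/n)$, independently of the noise. For $\ell\in[p]$, let rows $2\ell-1$ and $2\ell$ of $X$ both equal $s\xi_\ell^T$, where $s=n^2$. Let the other rows vanish. The row leverage scores are $1/2$ or $0$. Each column leverage score has the $\mathrm{Beta}(p/2,(n-p)/2)$ distribution, whose mean is at most $1/4$, and exceeds $1/2$ with probability at most $Ce^{-cn}$. Hence $\kappa(X)\le1/2$ with probability tending to one.

Let $S$ equal $1/n$ on rows $2\ell-1$ and $3/n$ on rows $2\ell$, for $\ell\in[p]$. Let $S'$ be obtained by exchanging these two values. On the remaining rows, both equal $1/n$. Then
\[
\|S-S'\|_2=2\sqrt{2p/n}\ge\sqrt\gamma .
\]

After averaging over $X$, the pairs $(Y_{2\ell-1,j},Y_{2\ell,j})$ are independent centered Gaussian vectors. The half-sum and half-difference of a pair have variances $(s^2+1)/n$ and $1/n$ under both profiles. Their correlation is $-\varrho$ under $S$ and $\varrho$ under $S'$, where $\varrho=1/(2\sqrt{s^2+1})$. The Kullback--Leibler divergence between the two laws of $Y$ is thus
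\[
pn\cdot\frac{2\varrho^2}{1-\varrho^2}\le\frac{n^2}{s^2}=n^{-2}.
\]
By Pinsker's inequality, their total variation distance tends to zero. The events $\{\|\check S-S\|_2<\sqrt\gamma/2\}$ and $\{\|\check S-S'\|_2<\sqrt\gamma/2\}$ are disjoint. So, for one of the two profiles, the error probability averaged over $X$ is at least $1/2-o(1)$. The same then holds for some realization of $X$ with $\kappa(X)\le1/2$. \qed

\medskip
For $\kappa_0>1/2$, take instead the rows $\sqrt{s+1}\,\xi_\ell^T$ and $\sqrt{s-1}\,\xi_\ell^T$ under $S$, and exchange them under $S'$. The two laws of $Y$ are then identical. The row leverage scores are at most $1/2+1/(2s)$, so a large constant $s$ suffices.

\section{Proof of Theorem~\ref{thm:MP}}\label{app:MP}
\paragraph{The exact iteration.}
We have $c_0/n\le S_{ij}\le\mu_2/n$. By Birkhoff's theorem (see~\cite{FL}), multiplication by $S$ or $S^T$ contracts Hilbert's projective metric $d_H(z,z')=\max_{i,k}\log\frac{z_iz'_k}{z_kz'_i}$ by a factor $q<1$ that depends only on $\mu_2/c_0$. Entrywise inversion preserves $d_H$. Hence $d_H(z^{\ell+2},z^\ell)\le Cq^\ell$.

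By~\eqref{eq:sinkhorn}, the entries of $z^{\ell+2}/z^\ell$ have average one. It follows that $\|\log z^{\ell+2}-\log z^\ell\|_\infty\le Cq^\ell$. Thus all iterates have entries in an interval $[c_*,1/c_*]$, and $z^\ell$ is within $Cq^\ell$ of its limit $x$ or $y$ in $\|\cdot\|_\infty$.

\paragraph{The perturbed iterations.}
Let $\hat z^\ell$ be the iterates for $\hat S$. Let $\bar z^\ell$ be the deterministic iterates for $S+\bar B$, where $\bar B$ is from~\eqref{eq:decomp} and $\|\bar B\|_+\le C\delta_n$. We claim that for a constant $C_1$, with high probability,
\begin{equation}\label{eq:induction}
\|\bar z^\ell-z^\ell\|_\infty\le C_1^\ell\delta_n,\qquad\|\hat z^\ell-\bar z^\ell\|_2\le C_1^\ell n^{0.05},\qquad\|\hat z^\ell-\bar z^\ell\|_\infty\le C_1^\ell n^{-0.4}
\end{equation}
for all $\ell$ with $C_1^\ell\le\delta_n^{-1/2}$.

We argue by induction. For large $n$, the bounds at step $\ell-1$ keep all entries above $c_*/2$, where entrywise inversion is Lipschitz. For odd $\ell$, with $e=1/\hat z^{\ell-1}-1/\bar z^{\ell-1}$,
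\[
\bar z^\ell-z^\ell=S\Big(\frac1{\bar z^{\ell-1}}-\frac1{z^{\ell-1}}\Big)+\bar B\frac1{\bar z^{\ell-1}},\qquad\hat z^\ell-\bar z^\ell=(S+\bar B)e+Z\frac1{\bar z^{\ell-1}}+Ze .
\]
The first identity gives the first bound in~\eqref{eq:induction}. Since $\bar z^{\ell-1}$ is deterministic, \eqref{eq:Z} gives $\|Z(1/\bar z^{\ell-1})\|_\infty\le Cn^{-0.45}$. The second bound follows from this and $\|\hat S\|_2\le C$. The third follows because
\[
\|Ze\|_\infty\le\|Z\|_{2,\infty}\|e\|_2\le CC_1^{\ell-1}n^{-0.4}.
\]
Even steps are the same with transposes. For small $c_2$, the last two iterates are therefore within $C(\delta_n^{1/2}+q^\ell)\le C\delta_n^{\,c}$ of $x$ and $y$.

\paragraph{The spectrum.}
Let $\widetilde E=(D\{x\})^{-1/2}E(D\{y\})^{-1/2}$. Under Assumption~\ref{as:noise} and $S_{ij}\ge c_0/n$, Proposition 4.1 of~\cite{LZK} states that almost surely the spectral distribution of $\widetilde E\widetilde E^T$ converges to the MP law, and its largest eigenvalue converges to $(1+\sqrt{\gamma_*})^2$. We have $\hat E=D\{x/\hat x\}^{1/2}\widetilde ED\{y/\hat y\}^{1/2}$. So, with high probability, the singular values of $\hat E$ and $\widetilde E$ agree up to factors $1+O(\delta_n^{\,c})$. The Borel--Cantelli lemma completes the proof. \qed

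\section{Proof of Theorem~\ref{thm:spectrum}}\label{app:spectrum}
Since $R\le1/2$, we have $T\ge4(\eta_0+1)$, and so $\eta^2\ge8(\mu_2+1)$ for $\eta\ge T$. With high probability, $\|\hat{\cS}\|_2\le\mu_2+1$. By~\eqref{eq:basic}, the map~\eqref{eq:deconv} is then a $1/2$-contraction of $[\eta/2,\eta]^N$ in Euclidean norm.

The deterministic vector $b=\eta\one-\cS g_X(\eta\one)$ lies in this box, and~\eqref{eq:dyson} shows that $g_*(b)=g_X(\eta\one)$. By Lemma~\ref{lem:local} and Theorem~\ref{thm:main}, with high probability,
\[
\|\hat b(\eta)-b\|_2\le2\|\hat{\cS}g_Y(b)-\cS g_*(b)\|_2\le C\sqrt n\,\delta_n .
\]
Hence $\|g_Y(\hat b(\eta))-g_X(\eta\one)\|_2\le C\sqrt n\,\delta_n$. The first $m$ entries of $g_X(\eta\one)$ have average $\psi_{\nu_X}(\eta)$. Thus $|\hat\psi(\eta)-\psi_{\nu_X}(\eta)|\le C\delta_n$ at all $n$ values of $\eta$.

Rounding $\nu_X$ to the grid $\{0,1/n,\dots,n\}$ changes $\psi_{\nu_X}$ by $O(1/n)$, and every $\psi_\nu$ is Lipschitz on $[T,2T]$. By the definition of $\hat\nu$,
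\[
\sup_{\eta\in[T,2T]}|\psi_{\hat\nu}(\eta)-\psi_{\nu_X}(\eta)|\le C\delta_n .
\]

The constants and the functions $s\mapsto\eta/(\eta^2+s^2)$, $\eta\in[T,2T]$, span a dense subspace of $C([0,\infty])$. Indeed, suppose that a finite signed measure annihilates them. Its Stieltjes transform in the variable $s^2$ vanishes on an interval, so the measure vanishes on $[0,\infty)$. Since its total mass is zero, it also vanishes at $\infty$. Approximating $\varphi$ uniformly within $\epsilon/4$ by a fixed element of this span proves the first claim. For the second, Assumption~\ref{as:gap} gives $\int\min\{s/s_0,1\}\,d\nu_X(s)=r/m$. \qed

\section{Proof of Theorem~\ref{thm:denoise}}\label{app:denoise}
Constants in this proof may depend on $d$. We have
\[
\|\overline X_\Theta-X\|_\Fr^2=\|E\|_\Fr^2-2\langle E,\Theta^{(12)}\rangle+\|\Theta^{(12)}\|_\Fr^2 .
\]
Both $\sum_{i,j}A_{ij}$ and $\dv_A(W)$ are sums of at most $d$ bilinear forms of $A$ in vectors with bounded entries. So replacing $\hat S$ by $S$ changes $\hat{\mathcal L}(\Theta)$ by at most $Cn\|\hat S-S\|_2\le Cn\delta_n$, uniformly in $\Theta$. Since $n^{7/8}\le Cn\delta_n$, it suffices to show that, with high probability,
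\begin{equation}\label{eq:steinclaim}
\Big|\|E\|_\Fr^2-\sum_{i,j}S_{ij}\Big|+\sup_W\big|\langle E,W^{(12)}\rangle-\dv_S(W)\big|\le Cn^{7/8},
\end{equation}
where the supremum is over all words. We truncate as in Appendix~\ref{app:conc}, with $\epsilon=1/100$. The first term is then at most $\sqrt n$ with high probability, by Hoeffding's inequality. For the second term, we first fix a word with deterministic parameters.

\paragraph{The expectation.}
Writing $j'=m+j$, we have
\[
\frac{\partial W_{ij'}}{\partial E_{ij}}=-\sum_s\big[(U_s)_{ii}(V_s)_{j'j'}-(U_s)_{ij'}(V_s)_{ij'}\big],
\]
and the second derivative is bounded. Moreover, $\sum_{i,j}S_{ij}|(U_s)_{ij'}(V_s)_{ij'}|\le\mu_2n^{-1}\|U_s\|_\Fr\|V_s\|_\Fr\le C$. Summing~\eqref{eq:stein} over the entries gives
\[
\big|\E\langle E,W^{(12)}\rangle-\E\dv_S(W)\big|\le C\sqrt n .
\]

\paragraph{Fluctuations of the divergence.}
Apply Lemma~\ref{lem:conc} to $\Tr(D\{z\}U_s)$ and $\Tr(D\{z\}V_s)$ for all sign vectors $z$. Outside an event of probability $C2^N\exp(-cn^{1+2\epsilon})$, the diagonals of all $U_s$ and $V_s$ are within $n^{1/2+3\epsilon}$ of their expectations in $\ell_1$ norm. Since $S_{ij}\le\mu_2/n$, the quantity $\dv_S(W)$ is then within $Cn^{1/2+3\epsilon}$ of a deterministic number. It is always bounded by $Cn$, so it is also within $Cn^{1/2+3\epsilon}$ of its expectation.

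\paragraph{Fluctuations of the inner product.}
Let $P_1$ and $P_2$ be the projections onto the first $m$ and the last $n$ coordinates. Then $\langle E,W^{(12)}\rangle=-\Tr(P_1WP_2K_E)$ and $\Tr(P_1WP_2)=0$. Let $\Lambda=n^{1/6}$ and $G_0=G_E(\Lambda\one)$. From the identity $K_E=\Lambda I-\Lambda^2G_0+K_E^2G_0$, we get
\[
\big|\langle E,W^{(12)}\rangle-\Lambda^2\Tr(P_1WP_2G_0)\big|\le C\|E\|_\Fr^2/\Lambda\le Cn^{5/6+2\epsilon}
\]
for every realization of the truncated noise. Apply Lemma~\ref{lem:conc} to the trace on the left. Outside an event of probability $4\exp(-cn^{1+2\epsilon})$, the inner product is within $Cn^{5/6+3\epsilon}$ of its expectation.

\paragraph{Uniformity.}
A word is specified by its length and at most $(2d+1)N$ bounded parameters. Both $\langle E,W^{(12)}\rangle$ and $\dv_S(W)$ are $Cn^2$-Lipschitz in these parameters, for the maximum norm. An $n^{-2}$-net of the parameter space has at most $\exp(Cn\log n)$ points. A union bound over this net proves~\eqref{eq:steinclaim}, since $5/6+3\epsilon<7/8$. The second claim of the theorem follows from the first. \qed

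\end{appendices}

\end{document}
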